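\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Intrinsic biharmonic wave maps]{Intrinsic biharmonic wave maps:\\
global weak solutions and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intrinsic biharmonic wave map equation is shown to have global weak
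solutions in every space dimension if the target is a sphere or any other
compact homogeneous space. The energy does not prevent concentration of the
gradient, but we prove that the conservation laws survive it. In the
energy-subcritical dimension two, concentration does occur in finite time for
smooth data of arbitrarily small energy.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact Riemannian homogeneous space. By \cite{Moore} we may assume
that $N\subset\R^{l+1}$ is an orbit of a compact group $G\subset O(l+1)$, whose
Lie algebra we call $\mathfrak g$. The main example is $N=S^l$ with $G=O(l+1)$.
Intrinsic biharmonic wave maps $u:\R\times\R^n\to N$ are the critical points of
\[
\Psi(u)=\frac12\int\big(|\partial_tu|^2-|\tau(u)|^2\big)\,d(t,x),
\qquad \tau(u)=\Delta u-A(u)(\nabla u,\nabla u),
\]
where $A$ is the second fundamental form of $N$. For smooth maps the tension
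field $\tau(u)$ equals $P(u)\Delta u$, with the orthogonal projection $P(y)$ onto
$T_yN$. The Euler--Lagrange equation thus says that
\begin{equation}\label{EL}
\int\big(\la\partial_tu,\partial_tv\ra
 -\la\tau(u),\Delta v+(dP(u)v)\Delta u\ra\big)\,d(t,x)=0
\end{equation}
for all compactly supported $v$ with values in $T_uN$. On the sphere it becomes
\begin{equation}\label{sphere}
\partial_t^2u+\Delta^2u+2\Div(|\nabla u|^2\nabla u)\perp T_uS^l.
\end{equation}
The associated energy is
\[
E[u](t)=\frac12\int_{\{t\}\times\R^n}\big(|\partial_tu|^2+|\tau(u)|^2\big)\,dx.
\]
It vanishes on every harmonic map, and it bounds neither $\Delta u$ in $L^2$ nor
$\nabla u$ in $L^4$. Along a solution it does control the growth of $\nabla u$ in
$L^2_{\loc}$. We therefore work in the space $X$ of all maps
$u\in H^1_{\loc}(\R\times\R^n,N)$ for which
\[
t\mapsto\big(u(t),\partial_tu(t),\tau(u(t))\big)
 \in H^1_{\loc}(\R^n)\times L^2(\R^n)\times L^2(\R^n)
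\]
is weakly continuous.

A general variation of such a map need not have locally finite action. The
variations $e^{s\ph\Lambda}u$ with $\ph\in C_c^\infty(\R\times\R^n)$ and
$\Lambda\in\mathfrak g$ do, and they lead to the conservation laws
\begin{equation}\label{CL}
\cC_\Lambda(u):=\partial_t\la\partial_tu,\Lambda u\ra+\Delta\la\tau(u),\Lambda u\ra
 -2\Div\la\tau(u),\Lambda\nabla u\ra=0,\qquad\Lambda\in\mathfrak g.
\end{equation}
Here $\la\cdot,\cdot\ra$ is the scalar product of $\R^{l+1}$, and
$\la\tau(u),\Lambda\nabla u\ra\in\R^n$ has the components
$\la\tau(u),\Lambda\partial_iu\ra$. We call $u\in X$ a \emph{weak solution} if
\eqref{CL} holds in the sense of distributions. For $N=S^l$ this is the
divergence form of \eqref{sphere} recorded in \cite[Remark~2.2]{HLS}. By
Lemma~\ref{lem:equiv}, it is equivalent to \eqref{EL} on each open set where
$\nabla^2u\in L^2_{\loc}$.

Global weak wave maps were obtained by Shatah \cite{Shatah} for spheres and by
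Freire \cite{Freire} for homogeneous spaces. Herr, Lamm and Schnaubelt \cite{HLS}
treated extrinsic biharmonic wave maps into spheres, for which $\Delta u$ takes
the place of $\tau(u)$ in the action. They left the intrinsic equation
\eqref{sphere} open. Our main result settles this case in all dimensions, for the
data of \cite{HLS} and for every compact homogeneous target.

\begin{theorem}\label{thm:global}
Let $n\ge1$. Let $u_0:\R^n\to N$ and $u_1:\R^n\to\R^{l+1}$ fulfill
$\Delta u_0,u_1\in L^2$ and $u_1\in T_{u_0}N$ a.e. Then there is a weak solution
$u\in X$ of \eqref{CL} with $u(0)=u_0$, $\partial_tu(0)=u_1$ and
\begin{equation}\label{E}
E[u](t)\le E_0:=\tfrac12\big(\|u_1\|_2^2+\|\tau(u_0)\|_2^2\big),\qquad t\in\R.
\end{equation}
If $\nabla u_0\in L^2$, it also satisfies
\begin{equation}\label{D}
\|\nabla u(t)\|_2^2+\int_0^t\|\partial_tu+\tau(u)\|_2^2\,ds
 \le\|\nabla u_0\|_2^2+2E_0t,\qquad t\ge0.
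\end{equation}
Each symmetry $u_i(Rx)=gu_i(x)$, $i=0,1$, with $(R,g)\in O(n)\times G$ is
inherited by $u(t)$.
\end{theorem}

For spheres, a weak solution satisfying \eqref{E} and \eqref{D} coincides with
the smooth one as long as the latter exists, see Proposition~\ref{prop:unique}.

Our second theorem shows that solutions do lose their square integrable second
derivatives. Let $n=2$, $N=S^2$, and let $k\ge4$ be an integer. A map is
\emph{equivariant} if in polar coordinates it has the form
\begin{equation}\label{equi}
u=(\sin\phi\cos k\vartheta,\ \sin\phi\sin k\vartheta,\ \cos\phi),
\qquad\phi=\phi(t,r).
\end{equation}
Equivariant data are the Cauchy data of such maps. This is a symmetry under the
rotations and reflections of the plane, so Theorem~\ref{thm:global} preserves it.
Let $U$ be the harmonic map with the angle $Q(r)=2\arctan r^k$.

\begin{theorem}\label{thm:blowup}
Let $\ep>0$ be sufficiently small, and let $(u_0,u_1)$ be equivariant data with
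\begin{equation}\label{data}
\|u_0-U\|_{H^2(\R^2)}+\|u_1-\ep\,x\cdot\nabla U\|_{L^2(\R^2)}\le\ep^2.
\end{equation}
Let $u\in X$ be any equivariant weak solution with these data which satisfies
\eqref{E} and \eqref{D}. Then there are a time $T<\infty$ and a positive function
$\lambda\in C^1([0,T))$ such that
\[
\sup_{0\le t<T}\big\|\nabla\big(u(t)-U(\cdot/\lambda(t))\big)\big\|_\infty\le C\ep,
\qquad
\lim_{t\to T}\frac{\lambda(t)}{T-t}=\ep+O(\ep^{16/15}).
\]
In particular, $\Delta u\notin L^2((0,T)\times\R^2)$. The constants depend only
on $k$.
\end{theorem}

These data have energy $O(\ep^2)$. Cutting off $\pi-Q$ and $rQ'$ at a large
radius, one finds among them smooth ones for which $\nabla u_0$ and $u_1$ have
compact support. By Proposition~\ref{prop:unique}, their smooth solution cannot
be continued up to time $T$. The problem is energy-subcritical for $n=2$, and for
the extrinsic equation all such data have global smooth solutions, see
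\cite{Schmid1}.

Local existence for regular data is shown in \cite{HLSS}, where it is noted that
the result also covers $\Psi$. Small data in a critical Besov space are treated
in \cite{Schmid2} for the extrinsic equation. We know of no earlier theorem on
global existence for large data, or on blow-up, for \eqref{sphere} with $n\ge2$.
For the static problem, the lack of coercivity of $\int|\tau(u)|^2$ has been
addressed by Moser \cite{Moser3} and by Hornung and Moser \cite{HM}, using defect
measures and the conservation laws of homogeneous targets. The concentration of
maps with $L^2$-bounded tension field is studied in \cite{Moser1} and
\cite{Moser2}, following Lin's work \cite{Lin} on harmonic maps.

The difficulty in Theorem~\ref{thm:global} is the product
$\la\tau(u),\Lambda\nabla u\ra$, both of whose factors converge only weakly in
$L^2$. Its defect is an $\R^n$-valued measure which, after magnification, lives on
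planes of codimension two. It is normal to these planes, since tangential
derivatives do not concentrate. It is also tangential, since the other terms of
\eqref{CL} are too regular to balance a normal component. So it vanishes. We
borrow the Hardy space argument of Evans \cite{Evans} and the analysis of the
stress tensor by Ambrosio and Soner \cite{AS}. The proof of
Theorem~\ref{thm:blowup} exploits that $\partial_tu+i\tau(u)$ solves a
Schr\"odinger equation. The modulation method and the factorization of the
linearized operator are familiar from Schr\"odinger maps \cite{GKT} and wave maps
\cite{RS}. We do not treat general compact targets, nor data for which only
$\tau(u_0)$, rather than $\Delta u_0$, is square integrable.

\section{The conservation laws}
Fix a basis $(\Lambda_a)$ of $\mathfrak g$. The vectors $\Lambda_ay$ span $T_yN$,
so that $\sum_a\Lambda_ay\otimes\Lambda_ay$ is invertible on $T_yN$. Applying its
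inverse to $\Lambda_ay$, we obtain as in \cite{Helein} smooth vector fields $Y_a$
on $N$ with
\begin{equation}\label{frame}
\xi=\sum_a\la\xi,\Lambda_ay\ra Y_a(y)=\sum_a\la\xi,Y_a(y)\ra\Lambda_ay,
\qquad\xi\in T_yN.
\end{equation}
Along a geodesic $\gamma$ the numbers $\la\gamma',\Lambda_a\gamma\ra$ are
constant and $\gamma''=A(\gamma)(\gamma',\gamma')$. Differentiating
\eqref{frame} along geodesics, we thus see that each $w\in H^1_{\loc}(\R^n,N)$
satisfies
\begin{equation}\label{AY}
\nabla w=\sum_a\Omega_aY_a(w),\qquad
A(w)(\nabla w,\nabla w)=\sum_a\Omega_a\cdot\nabla(Y_a(w)),
\end{equation}
where $\Omega_a=\la\nabla w,\Lambda_aw\ra$.

\begin{lemma}\label{lem:tension}
Let $w,w_j\in H^1_{\loc}(\R^n,N)$.
\begin{enumerate}
\item If $\tau(w)\in L^2_{\loc}$, then $\tau(w)\in T_wN$ a.e.\ and
$\Div\Omega_a=\la\tau(w),\Lambda_aw\ra$.
\item If $w_j\rightharpoonup w$ in $H^1_{\loc}$ and
$\tau(w_j)\rightharpoonup\sigma$ in $L^2_{\loc}$, then $\tau(w)=\sigma$.
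\end{enumerate}
The same holds for maps in $H^1_{\loc}(\R\times\R^n,N)$.
\end{lemma}

\begin{proof}
By mollification, the product rule for $\Div(f\Omega)$ is valid if
$f\in H^1_{\loc}\cap L^\infty$, $\Omega\in L^2_{\loc}$ and
$\Div\Omega\in L^1_{\loc}$. In (1) we have $\Delta w\in L^1_{\loc}$, and we apply
this rule to $(I-P(w))\nabla w=0$ and to $\Omega_a$. In (2), a subsequence of
$(w_j)$ converges a.e. Hence $\sigma$ is tangential and
$\Div\Omega_a=\la\sigma,\Lambda_aw\ra$. From \eqref{frame} and \eqref{AY} we then
get $\Delta w=\sigma+A(w)(\nabla w,\nabla w)$.
\end{proof}

A bounded function $f$ on an open set $O\subset\R\times\R^n$ is called
\emph{regular} if $\partial_tf$ and $\nabla^2f$ belong to $L^2_{\loc}(O)$. In
this case $\nabla f\in L^4_{\loc}(O)$ by the Gagliardo--Nirenberg inequality.
Regularity is therefore preserved by products and by composition with smooth
maps.

\begin{lemma}\label{lem:equiv}
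A regular map $u:O\to N$ solves \eqref{CL} in $O$ if and only if \eqref{EL} holds
for all regular $v$ with compact support in $O$ and values in $T_uN$. Moreover,
every regular map $u:O\to N$ satisfies
\begin{align}
\partial_t|\nabla u|^2&=2\Div\la\partial_tu,\nabla u\ra-2\la\partial_tu,\tau(u)\ra,
 \label{time}\\
\partial_i|\nabla u|^2&=2\Div\la\partial_iu,\nabla u\ra-2\la\partial_iu,\tau(u)\ra,
 \qquad i=1,\dots,n.\label{stress}
\end{align}
\end{lemma}

\begin{proof}
From $P(gy)=gP(y)g^{-1}$ for $g\in G$ we infer
\begin{equation}\label{dP}
dP(y)\Lambda y=\Lambda P(y)-P(y)\Lambda.
\end{equation}
For $v=\ph\Lambda u$, the integrand in \eqref{EL} therefore equals
\[
\la\partial_tu,\Lambda u\ra\partial_t\ph-\la\tau(u),\Lambda u\ra\Delta\ph
 -2\la\tau(u),\Lambda\nabla u\ra\cdot\nabla\ph,
\]
since $\Lambda$ is skew-symmetric. So \eqref{EL} implies \eqref{CL}. Conversely,
\eqref{CL} can be tested with regular, compactly supported functions $\ph$
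because $|\tau(u)||\nabla u|\in L^{4/3}_{\loc}$. By \eqref{frame}, each
admissible $v$ is a sum of fields $\ph_a\Lambda_au$ with such functions $\ph_a$.

The last two identities follow by mollification if $\tau(u)$ is replaced by
$\Delta u$, and the difference of these two vectors is normal to $N$.
\end{proof}

\section{Weak compactness}
The next result is the core of the existence proof. It assumes no uniform bound
on second derivatives.

\begin{theorem}\label{thm:compact}
Let $u_j:\R\times\R^n\to N$ be regular maps such that $u_j\rightharpoonup u$ in
$H^1_{\loc}(\R\times\R^n)$ and $\tau(u_j)$ is bounded in
$L^2_{\loc}(\R\times\R^n)$. Let $\Lambda\in\mathfrak g$. If
$\cC_\Lambda(u_j)\to0$ in the sense of distributions, then $\cC_\Lambda(u)=0$.
\end{theorem}

We start with an estimate at a fixed time. For $n>4$, smallness of the tension
field in $L^2$ does not control the scaled Dirichlet energy on all small balls.
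We remove the exceptional balls by a stopping argument. Fix
$\eta\in C_c^\infty(B_2,[0,1])$ with $\eta=1$ on $B_1$, and put
$\gamma=\frac1{2n}$.

\begin{lemma}\label{lem:elliptic}
Let $\kappa\in(0,1]$, and let $w\in H^2(B_4,N)$ have the mean value $\bar w$ and
satisfy $\int_{B_4}|\nabla w|^2\le\kappa$. Then, with $C=C(n,N)$,
\[
\Big|\int\eta\,\la\Delta w,w-\bar w\ra\Big|
 \le C\kappa^\gamma\int_{B_4}|\nabla w|^2+C\kappa^{-\gamma}\int_{B_4}|\tau(w)|^2.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau(w)$ and $A=\Delta w-\tau$, so that $|A|\le C|\nabla w|^2$. By the
inequalities of Poincar\'e and Young, $\int\eta\la\tau,w-\bar w\ra$ has the
asserted bound. It remains to treat $\int\eta\la A,w-\bar w\ra$. We may assume
that $\int_{B_4}|\tau|^2\le10^{-n}\kappa$, since otherwise
$\int_{B_4}|A|\le C\int_{B_4}|\tau|^2$.

1) For $y\in B_3$, let $\rho(y)$ be the supremum of all $\rho\in(0,1]$ with
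\[
\int_{B_\rho(y)}|\tau|^2>\kappa\rho^{n-2},
\]
and set $\rho(y)=0$ if there is no such radius. Then $\rho(y)\le\frac1{10}$, and
$\rho(y)=0$ if $n\le2$. Let $\theta(\rho)=\rho^{2-n}\int_{B_\rho(y)}|\nabla w|^2$.
We multiply \eqref{stress} by $x_i-y_i$, sum over $i$ and integrate over
$B_\rho(y)$. This gives
\[
\theta'(\rho)\ge-2\rho^{2-n}\int_{B_\rho(y)}|\tau||\nabla w|
 \ge-2\sqrt{\kappa\,\theta(\rho)}\qquad\text{for a.e. }\rho\in(\rho(y),1).
\]
Since $\theta(1)\le\kappa$, it follows that
\begin{equation}\label{morrey}
\int_{B_\rho(y)}|\nabla w|^2\le4\kappa\rho^{n-2}
\qquad\text{if }y\in B_3,\ \rho(y)\le\rho\le1,\ \rho>0.
\end{equation}
The function $d(x)=\sup_{y\in B_3}(\rho(y)-\frac12|x-y|)_+$ has Lipschitz
constant at most $\frac12$, and $\rho(y)\le d(y)\le\frac1{10}$. The set $\{d>0\}$
is the union of the balls $B_{2\rho(y)}(y)$. By Vitali's lemma it is covered by
balls $B_{10\rho_i}(y_i)$ such that $\rho_i=\rho(y_i)>0$ and the
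$B_{\rho_i}(y_i)$ are disjoint. Hence
\begin{equation}\label{bad}
\int_{\{d>0\}}|\nabla w|^2\le C\sum_i\kappa\rho_i^{n-2}\le C\int_{B_4}|\tau|^2.
\end{equation}

2) We regularize $w$ on this set by putting
\[
\tilde w(x)=\frac1{|B_1|}\int_{B_1}w(x+d(x)\xi)\,d\xi\quad(x\in B_3),
\qquad q=\eta\,(\tilde w-\bar w).
\]
The maps $x\mapsto x+d(x)\xi$ are uniformly bi-Lipschitz. Therefore $\tilde w$ is
bounded, lies in $H^1(B_3)$, and $\int_{B_3}|\tilde w-\bar w|^2\le C\kappa$.

Let $x\in B_{5/2}$ and $0<\rho\le\frac14$. We claim that
$\int_{B_\rho(x)}|\nabla\tilde w|^2\le C\kappa\rho^{n-2}$. If $\rho\ge d(x)$, the
above maps send $B_\rho(x)$ into $B_{3\rho}(x)$, and \eqref{morrey} applies. If
$\rho<d(x)$, each $x'\in B_\rho(x)$ satisfies $d(x')\ge\rho/2$. Using
\eqref{morrey} on $B_{d(x')}(x')$, we then get
$|\nabla\tilde w(x')|\le C\sqrt\kappa/\rho$. The claim follows, and it yields
\[
\rho^{2-n}\int_{B_\rho(x)}|\nabla q|^2
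 \le C\kappa+C\rho^2\min\{1,\kappa\rho^{-n}\}\le C\kappa^{1/n}.
\]
We use Poincar\'e's inequality on these balls and $\|q\|_2^2\le C\kappa$ on
larger ones, and arrive at $\|q\|_{\BMO(\R^n)}\le C\kappa^\gamma$. As $q$ is
supported in $B_2$, the John--Nirenberg inequality also gives
$\|q\|_s\le C_s\kappa^\gamma$ for all $s<\infty$.

3) Take $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B_2$. By
Lemma~\ref{lem:tension}, the Helmholtz decomposition
$\zeta\Omega_a=\Omega_a'+\Omega_a''$ on $\R^n$ fulfills
\[
\Div\Omega_a'=0,\qquad\|\Omega_a'\|_2+\|\Omega_a''\|_{H^1}
 \le C\big(\|\nabla w\|_{L^2(B_4)}+\|\tau\|_{L^2(B_4)}\big).
\]
The div-curl theorem of \cite{CLMS} and Fefferman's duality theorem say that
\[
\Big|\int\la\Omega_a'\cdot\nabla f,q\ra\Big|
 \le C\|\Omega_a'\|_2\|\nabla f\|_2\|q\|_{\BMO}\qquad\text{for }f\in H^1(\R^n).
\]
We choose for $f$ an extension of $Y_a(w)$ minus its mean value. The term with
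$\Omega_a''$ is estimated by H\"older's inequality, since $H^1\subset L^p$ for
some $p>2$. In view of \eqref{AY}, we obtain
\[
\Big|\int\la A,q\ra\Big|\le C\kappa^\gamma
 \big(\|\nabla w\|_{L^2(B_4)}+\|\tau\|_{L^2(B_4)}\big)\|\nabla w\|_{L^2(B_4)}.
\]
The remaining integral $\int\eta\la A,w-\tilde w\ra$ is controlled by
\eqref{bad}, because $w=\tilde w$ where $d=0$.
\end{proof}

Now let $(u_j)$ be as in Theorem~\ref{thm:compact}. Lemma~\ref{lem:tension} shows
that $\tau(u_j)\rightharpoonup\tau(u)$ in $L^2_{\loc}$. After passing to a
subsequence, we have the limits
\begin{align*}
|\nabla u_j|^2&\rightharpoonup\alpha,&
\la\partial_i(u_j-u),\partial_k(u_j-u)\ra&\rightharpoonup M_{ik}\,\nu,\\
|\partial_tu_j|^2+|\tau(u_j)|^2&\rightharpoonup\beta,&
\la\tau(u_j),\Lambda\nabla(u_j-u)\ra&\rightharpoonup\mu
\end{align*}
as Radon measures on $\R\times\R^n$. Here $\nu=\alpha-|\nabla u|^2\,d(t,x)\ge0$,
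and the matrix $M$ is symmetric and positive semidefinite with trace $1$.

For $z=(t,x)$ we put $\cP_r(z)=(t-r^2,t+r^2)\times B_r(x)$. The Besicovitch
covering theorem holds for parabolic cylinders, see \cite{Itoh}. Radon measures
can therefore be differentiated with respect to each other along these sets.

\begin{lemma}\label{lem:density}
We have $\limsup_{r\to0}r^{-n}\alpha(\cP_r(z))>0$ for $\nu$-a.e.\ $z$. In
particular, $\nu$ is singular with respect to the Lebesgue measure.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $\alpha(\cP_r(z))=O(r^{n+2})$ for
Lebesgue-a.e.\ $z$. By Egorov's theorem, it suffices to show $\nu(K)=0$ for each
compact set $K$ on which $r^{-n}\alpha(\cP_r(z))\to0$ uniformly.

Let $\omega_r(t,x)$ be the mean of $|u(t,x)-u(t,\cdot)|$ over $B_{6r}(x)$. These
functions are uniformly bounded and tend to $0$ a.e.\ as $r\to0$. Note that
$\Delta u\in L^1_{\loc}$. Fix $\kappa\in(0,1]$. We claim that, for small $r$, all
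cylinders with a center $(t_0,x_0)\in K$ satisfy
\begin{equation}\label{local}
\nu(\cP_r)\le C\kappa^\gamma\alpha(\cP_{6r})+C\kappa^{-\gamma}r^2\beta(\cP_{6r})
 +C\int_{\cP_{6r}}|\Delta u|\,\omega_r\,d(t,x).
\end{equation}
This is clear if $\alpha(\cP_{6r})\le r^2\beta(\cP_{6r})$, so we assume the
opposite. Set $I=(t_0-r^2,t_0+r^2)$. Identity \eqref{time} and a spatial cut-off
yield, for a.e.\ $t\in I$,
\[
\int_{B_{4r}(x_0)}|\nabla u_j(t)|^2\,dx
 \le C\int_{\cP_{5r}}\big(r^{-2}|\nabla u_j|^2+|\partial_tu_j|^2
  +|\tau(u_j)|^2\big)\,d(t,x).
\]
The upper limit of the right-hand side is at most $Cr^{-2}\alpha(\cP_{6r})$,
which is less than $\kappa r^{n-2}$ for small $r$, uniformly on $K$. For large
$j$ we can thus apply Lemma~\ref{lem:elliptic} to $u_j(t,x_0+r\,\cdot)$.

Let $\eta_r=\eta((\cdot-x_0)/r)$, and let a bar denote the mean over
$B_{4r}(x_0)$. For a.e.\ $t$, both $w=u_j(t)$ and $w=u(t)$ fulfill
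\[
\int\eta_r|\nabla w|^2=\frac12\int|w-\bar w|^2\Delta\eta_r
 -\int\eta_r\la\Delta w,w-\bar w\ra.
\]
We subtract these two identities, integrate over $I$ and let $j\to\infty$. The
lower limit on the left is at least $\nu(\cP_r)$. The first terms on the right
cancel in the limit, as $u_j\to u$ in $L^2_{\loc}$. We estimate the second term
by Lemma~\ref{lem:elliptic} for $u_j$, and by $\eta_r|u-\bar u|\le C\omega_r$ for
$u$. This proves \eqref{local}.

A maximal subset of $K$ which is $r$-separated in the parabolic metric provides a
cover of $K$ by cylinders $\cP_r(z_i)$ for which the $\cP_{6r}(z_i)$ have bounded
overlap. We sum \eqref{local} over this cover and let $r\to0$. Dominated
convergence gives $\nu(K)\le C\kappa^\gamma\alpha(K)$, and $\kappa$ was
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Letting $j\to\infty$, we obtain
\begin{equation}\label{defect}
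\cC_\Lambda(u)=2\Div\mu.
\end{equation}
We show that $\mu=0$.

1) For bounded Borel sets $B$ and $\xi\in\R^n$, the Cauchy--Schwarz inequality
implies
\begin{equation}\label{CS}
|\xi\cdot\mu(B)|^2\le C\beta(B)\int_B\xi\cdot M\xi\,d\nu.
\end{equation}
Hence $\mu=a\nu$ with an $\R^n$-valued density $a$. By Lemma~\ref{lem:density}
and the differentiation theorem, $\nu$-a.e.\ point $z$ is a Lebesgue point of $a$
and $M$ with respect to $\nu$ and satisfies, as $r\to0$,
\begin{gather*}
\int_{\cP_r(z)}\big(|\nabla u|^2+|\partial_tu|^2+|\tau(u)|^2\big)\,d(t,x)
 =o(\nu(\cP_r(z))),\\
\beta(\cP_r(z))=O(\nu(\cP_r(z))),\qquad\limsup_{r\to0}r^{-n}\nu(\cP_r(z))>0.
\end{gather*}
We fix such a point, say $z=0$, and put $a_0=a(0)$ and $M_0=M(0)$. Choosing
$B=\cP_r$ in \eqref{CS}, dividing by $\nu(\cP_r)^2$ and letting $r\to0$, we find
\begin{equation}\label{normal}
a_0\perp\ker M_0.
\end{equation}

2) Let $f(r)=r^{-n}\nu(\cP_r)$. There are radii $r_i\to0$ with
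$\inf_if(r_i)>0$ and $\limsup_if(Rr_i)/f(r_i)\le2$ for each $R\ge1$. Indeed, if
$\limsup_{r\to0}f(r)$ is finite, we take a sequence which attains it. Otherwise
we take $r_i\in[1/i,1]$ with $f(r_i)\ge\frac12\sup_{[1/i,1]}f$.

Set $m_i=\nu(\cP_{r_i})$. A subsequence of the images of $\nu/m_i$ under
$(t,x)\mapsto(t/r_i^2,x/r_i)$ converges to a measure $\nu_0$ with
\begin{equation}\label{growth}
\nu_0(\overline{\cP_1})\ge1,\qquad\nu_0(\cP_R)\le2R^n\quad\text{for }R\ge1.
\end{equation}
Let $\ph\in C_c^\infty(\cP_R)$ and $\ph_i(t,x)=\ph(t/r_i^2,x/r_i)$. On
$\cP_{Rr_i}$ the measures $\alpha$ and $\beta$ have mass $O(m_i)$, and the
integral in Step~1) is $o(m_i)$. Since $r_i^n=O(m_i)$, this cylinder has volume
$O(r_i^2m_i)$. We now test with $\ph_i$ the limits of \eqref{time} and
\eqref{stress} for $u_j$, as well as \eqref{defect}. It follows that
\begin{align*}
r_i^2\Big|\int\partial_t\ph_i\,d\nu\Big|
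 +r_i\Big|\int(I-2M)\nabla\ph_i\,d\nu\Big|&\le o(m_i)+O(r_im_i),\\
r_i\Big|\int a\cdot\nabla\ph_i\,d\nu\Big|
 \le C\int_{\cP_{Rr_i}}\Big(\frac{|\partial_tu|+|\tau(u)|}{r_i}
  &+|\tau(u)||\nabla u|\Big)\,d(t,x)=o(m_i).
\end{align*}
After division by $m_i$ we can pass to the limit and conclude
\[
\partial_t\nu_0=0,\qquad(I-2M_0)\nabla\nu_0=0,\qquad a_0\cdot\nabla\nu_0=0.
\]

3) Let $V\subset\R^n$ be the span of $a_0$ and the range of $I-2M_0$. By Step~2),
$\nu_0$ is invariant under translations in $\R\times V$. Hence
$\nu_0(\cP_R)\ge cR^{2+\dim V}$ for large $R$, and \eqref{growth} forces
$\dim V\le n-2$. (For $n=1$ this is impossible, so that $\nu=0$.) Therefore
$\frac12$ is an eigenvalue of $M_0$ of multiplicity at least two. As $M_0\ge0$
has trace $1$, the multiplicity equals two and the other eigenvalues vanish. The
range of $I-2M_0$ is then equal to $\ker M_0$ and has dimension $n-2$. We infer
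$a_0\in V=\ker M_0$, and \eqref{normal} yields $a_0=0$. Thus $\mu=0$.
\end{proof}

\section{Construction of a global weak solution}
We first add $\ep$ times the extrinsic potential energy to $E$. The resulting
problem is coercive in $H^2$. As in \cite{HLS}, we solve it by penalization and
take $u-u_0$ as the unknown. Here the tension field has to be mollified in
addition.

\begin{lemma}\label{lem:approx}
Let $\ep\in(0,1]$ and let $(u_0,u_1)$ be as in Theorem~\ref{thm:global}. There is
a regular map $u:\R\times\R^n\to N$ which shares the symmetries of the data and
satisfies
\begin{gather}
\|\partial_tu(t)\|_2^2+\|\tau(u(t))\|_2^2+\ep\|\Delta u(t)\|_2^2
 \le2E_0+\ep\|\Delta u_0\|_2^2\quad\text{for a.e. }t,\label{Eep}\\
\cC_\Lambda(u)+\ep\Delta\la\Delta u,\Lambda u\ra
 -2\ep\Div\la\Delta u,\Lambda\nabla u\ra=0\quad\text{for all }\Lambda\in\mathfrak g.
 \label{CLep}
\end{gather}
Moreover, $u(0)=u_0$, and $\la\partial_tu,\Lambda u\ra$ is continuous from $\R$
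to $\mathcal D'(\R^n)$ with the initial value $\la u_1,\Lambda u_0\ra$.
\end{lemma}

\begin{proof}
1) Using the nearest point projection and a cut-off function of the distance to
$N$, we extend $P$ to a smooth, compactly supported field of symmetric matrices
on $\R^{l+1}$ which still fulfills \eqref{dP}. We also fix a smooth
$G$-invariant function $F\ge0$ which vanishes exactly on $N$ and is constant
outside a compact set. Let $S_\delta$ be the convolution with a radial mollifier
supported in $B_\delta$. For $v\in L^2$ we put $u=u_0+v$, $w=S_\delta\Delta u$
and
\[
\mathcal V(v)=\int_{\R^n}\Big(\frac12|P(u)w|^2+\frac1\delta F(u)\Big)\,dx.
\]
The map $v\mapsto w$ is affine and continuous from $L^2$ to $L^2\cap L^\infty$,
and $F$ and $\nabla F$ vanish at $u_0$. Hence $\mathcal V\in C^1(L^2)$, and its
gradient $\mathcal N:L^2\to L^2$, given by
\[
\int\la\mathcal N(v),f\ra=\int\Big(\big\la P(u)w,P(u)S_\delta\Delta f+(dP(u)f)w\big\ra
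 +\frac1\delta\la\nabla F(u),f\ra\Big),
\]
is Lipschitz on bounded sets. We consider the problem
\begin{equation}\label{penal}
\partial_t^2u+\ep\Delta^2u+\mathcal N(v)=0,\qquad v(0)=0,\quad\partial_tv(0)=u_1.
\end{equation}
With $z=\partial_tv+i\sqrt\ep\Delta u$ it turns into the semilinear system
\[
\partial_tv=\re z,\qquad\partial_tz=i\sqrt\ep\Delta z-\mathcal N(v)
\]
in $L^2\times L^2$, which has a unique maximal mild solution. Since
$e^{it\sqrt\ep\Delta}$ is unitary, the quantity $\frac12\|z\|_2^2+\mathcal V(v)$
is conserved. So the solution $u_\delta=u_0+v_\delta$ is global. By uniqueness it
has the symmetries of the data.

2) Let $\ph\in C_c^\infty(\R\times\R^n)$. We test \eqref{penal} with
$\ph\Lambda u_\delta$. The penalization drops out by invariance, and \eqref{dP}
leads to
\begin{equation}\label{tested}
\begin{split}
\int\la\partial_tu_\delta,\Lambda u_\delta\ra\partial_t\ph
 ={}&\ep\int\la\Delta u_\delta,\Lambda f_\delta\ra\\
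 &+\int\big\la P(u_\delta)^2w_\delta,
   \Lambda\big(S_\delta f_\delta+[S_\delta,\ph]\Delta u_\delta\big)\big\ra,
\end{split}
\end{equation}
where $f_\delta=u_\delta\Delta\ph+2\nabla\ph\cdot\nabla u_\delta$.

3) As $\delta\to0$, the conserved quantity tends to
$E_0+\frac\ep2\|\Delta u_0\|_2^2$. So $\partial_tv_\delta$ and $\Delta v_\delta$
are bounded in $L^\infty(\R;L^2)$. By the theorems of Rellich and
Arzel\`a--Ascoli, a subsequence of $(u_\delta)$ converges to a map $u$ in
$H^1_{\loc}(\R^n)$, locally uniformly in time, and a.e. The bound
$\int F(u_\delta(t))\le C\delta$ shows that $u$ takes values in $N$. We further
have the weak$^*$ limits
\[
\partial_tu_\delta\rightharpoonup\partial_tu,\qquad
\Delta u_\delta,\ w_\delta\rightharpoonup\Delta u,\qquad
P(u_\delta)w_\delta,\ P(u_\delta)^2w_\delta\rightharpoonup P(u)\Delta u=\tau(u)
\]
in $L^\infty(\R;L^2)$, which imply \eqref{Eep}. The commutator $[S_\delta,\ph]$
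has norm $O(\delta)$ on $L^2$, and $f_\delta$ converges strongly in $L^2$. Hence
\eqref{tested} yields \eqref{CLep}. Finally, \eqref{tested} shows that for
$\zeta\in C_c^\infty(\R^n)$ the functions
$t\mapsto\int\la\partial_tu_\delta,\Lambda u_\delta\ra\zeta\,dx$ are locally
Lipschitz, uniformly in $\delta$. They thus converge locally uniformly, which
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
1) Let $u_\ep$ be the maps from Lemma~\ref{lem:approx}, and put
$\zeta=\exp(-\sqrt{1+|x|^2})$. Interior elliptic estimates bound $\nabla u_0$
uniformly in $L^2$ on unit balls, and $u_\ep-u_0\in L^\infty_{\loc}(\R;H^2)$. So
$\int\zeta|\nabla u_\ep|^2\,dx$ is finite, and \eqref{time} and \eqref{Eep} give
\[
\Big|\frac{d}{dt}\int\zeta|\nabla u_\ep|^2\,dx\Big|\le C+\int\zeta|\nabla u_\ep|^2\,dx
\]
with $C$ independent of $\ep$. By Gronwall's lemma, $\nabla u_\ep$ is bounded in
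$L^\infty_{\loc}(\R;L^2_{\loc})$. Along a sequence $\ep\to0$, the maps $u_\ep$
therefore converge to a map $u$ weakly in $H^1_{\loc}(\R\times\R^n)$, and in
$L^2_{\loc}(\R^n)$ locally uniformly in time. The limit takes values in $N$, has
the symmetries of the data, and $u(0)=u_0$.

Since $\ep\|\Delta u_\ep(t)\|_2\le C\sqrt\ep$, equation \eqref{CLep} shows that
$\cC_\Lambda(u_\ep)\to0$ in the sense of distributions. By
Theorem~\ref{thm:compact}, $u$ solves \eqref{CL}. Lemma~\ref{lem:tension} and
lower semicontinuity yield \eqref{E} for a.e.\ $t$.

2) The map $u$ is continuous in $L^2_{\loc}$ and locally bounded in $H^1_{\loc}$,
hence weakly continuous in the latter space. Lemma~\ref{lem:tension} then shows
that $\tau(u(t))$ belongs to $L^2$ for every $t$ and depends weakly continuously
on $t$.

By \eqref{CLep}, the functions $\la\partial_tu_\ep,\Lambda u_\ep\ra$ are locally
equicontinuous from $\R$ to $\mathcal D'(\R^n)$. Their limit
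$\la\partial_tu,\Lambda u\ra$ is essentially bounded in $L^2$. So it is weakly
continuous in $L^2$ and starts at $\la u_1,\Lambda u_0\ra$. Now
$\partial_tu=\sum_a\la\partial_tu,\Lambda_au\ra Y_a(u)$ by \eqref{frame}, and the
right-hand side is weakly continuous with the initial value $u_1$. Thus $u\in X$,
and \eqref{E} extends to all $t$.

3) If $\nabla u_0\in L^2$, we can integrate \eqref{time} over $\R^n$ and obtain
\[
\frac{d}{dt}\|\nabla u_\ep\|_2^2+\|\partial_tu_\ep+\tau(u_\ep)\|_2^2=2E[u_\ep].
\]
Inequality \eqref{D} follows from \eqref{Eep} and lower semicontinuity.
\end{proof}

We next compare weak and smooth solutions by means of a relative energy. For wave
maps this method is due to Struwe \cite{Struwe}.

\begin{proposition}\label{prop:unique}
Let $N=S^l$, and let $\bar u$ be a solution of \eqref{sphere} on $[0,T]$ with
$\nabla\bar u,\partial_t\bar u\in C^1([0,T];H^s)$ for all $s$. Then every weak
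solution $u\in X$ with the same data which satisfies \eqref{E} and \eqref{D}
equals $\bar u$ on $[0,T]$.
\end{proposition}

\begin{proof}
We write $\xi\wedge y=\xi y^T-y\xi^T$ and equip $\mathfrak g$ with the scalar
product $a\cdot b=\frac12\operatorname{tr}(ab^T)$. For $\xi,\xi'\in T_yS^l$ one
has $|\xi\wedge y|=|\xi|$ and $[\xi\wedge y,\xi'\wedge y]=-\xi\wedge\xi'$. Set
$p=\partial_tu\wedge u$, $J=\nabla u\wedge u$ and $m=\tau(u)\wedge u=\Div J$. The
product rule and \eqref{CL} give
\[
\partial_tJ=\nabla p-2[J,p],\qquad\partial_tm=\Delta p-2\Div[J,p],\qquad
\partial_tp=-\Delta m+2\Div[J,m].
\]
We use bars for the same quantities of $\bar u$, and hats for differences, as in
$\hat p=p-\bar p$. The form $\{a,b,c\}=\int[a,b]\cdot c\,dx$ is alternating.
Repeated spatial components are summed below. Since $E[\bar u]=E_0$, we have
\[
\mathcal R:=2E_0-\int(p\cdot\bar p+m\cdot\bar m)\,dx
 =E_0-E[u]+\tfrac12\big(\|\hat p\|_2^2+\|\hat m\|_2^2\big),
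\]
where $E_0-E[u]\ge0$. The above equations yield
\[
\tfrac12\mathcal R'=\{\hat J,m,\nabla\bar p\}-\{\hat J,p,\nabla\bar m\}
 +\{\bar m,\bar p,\hat m\}
 =\{\hat J,\hat m,\nabla\bar p\}-\{\hat J,\hat p,\nabla\bar m\},
\]
where we integrated by parts using $\hat m=\Div\hat J$. They also imply
\[
\frac{d}{dt}\int J\cdot\bar J\,dx=-\int(p\cdot\bar m+\bar p\cdot m)\,dx
 -2\{\hat J,\hat p,\bar J\}.
\]
Combined with \eqref{D} for $u$ and \eqref{time} for $\bar u$, this identity
leads to
\[
\|\hat J(t)\|_2^2\le\int_0^t\Big(2(E_0-E[u])-2\int\hat p\cdot\hat m\,dx
 +4\{\hat J,\hat p,\bar J\}\Big)\,ds.
\]
So $f=\mathcal R+\|\hat J\|_2^2$ satisfies $0\le f(t)\le C\int_0^tf\,ds$ and
vanishes. Both $u$ and $\bar u$ thus solve $\partial_tv=\bar p\,v$ with
$v(0)=u_0$, and they coincide.
\end{proof}

\section{Blow-up in two dimensions}
In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2((0,\infty),r\,dr)$.
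For a map of the form \eqref{equi} we have $\|\nabla u\|_2^2=2\pi D(\phi)$ and
$\tau(u)=h\,\partial_\phi u$, where
\[
D(\phi)=\|\phi_r\|^2+k^2\|r^{-1}\sin\phi\|^2,\qquad
h=\phi_{rr}+\frac{\phi_r}r-\frac{k^2}{2r^2}\sin2\phi.
\]
Note that $D(Q)=4k$. We put $Z=rQ'=k\sin Q=2k/(r^k+r^{-k})$. In the variable
$y=\log r$ one has $Z=k/\cosh ky$ and $Z_y=kZ\cos Q$. The first lemma says that
near $Q$ the tension field controls everything except the scale.

\begin{lemma}\label{lem:static}
There is a number $\delta\in(0,1)$ with the following property. Let
$\phi\in H^2_{\loc}(0,\infty)$ satisfy $D(\phi)\le4k+\delta$ and $\|h\|<\infty$.
Assume that $g=\phi-Q$ fulfills $|g|\le\delta$ on $[\delta,1/\delta]$ and
$(g,Z)=0$. Then
\[
|g|+r|g_r|\le C\|h\|\,r\quad\text{on }(0,\infty),\qquad|(h,Z)|\le C\|h\|^2.
\]
\end{lemma}

\begin{proof}
An interval $[r_1,r_2]$ contributes at least $2k|\cos\phi(r_1)-\cos\phi(r_2)|$ to
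$D(\phi)$. So $[\delta,1/\delta]$ contributes at least $4k-C\delta$, and
$\cos\phi$ oscillates by at most $C\delta$ on each of the two remaining
intervals. By continuity we get $\|g\|_\infty\le C\sqrt\delta\le1/k$ for small
$\delta$.

For a function $c$ with $|c-\cos Q|\le1/k$ we set $e_c(y)=\exp(k\int_0^yc)$. Then
\begin{equation}\label{kernel}
\frac{e_c(y_2)}{e_c(y_1)}\le2e^{-(k-1)|y_2-y_1|}
\qquad\text{if $y_1$ lies between $0$ and $y_2$.}
\end{equation}
The function $\omega=\phi_y-k\sin\phi$ belongs to $L^2(\R,dy)$ and solves
$\omega_y+k\omega\cos\phi=r^2h$. With $c=\cos\phi$, we integrate
$(e_c\omega)_y=e_cr^2h$ from $-\infty$ if $y\le0$ and from $+\infty$ if $y\ge0$.
Because of \eqref{kernel} and $\|h\|^2=\int e^{2y}h^2\,dy$, it follows that
\[
|\omega(y)|\le2\int_\R e^{-(k-1)|y-y'|}e^{2y'}|h|\,dy'\le C\|h\|\,r.
\]
Next, $g_y=kcg+\omega$ for $c=\int_0^1\cos(Q+sg)\,ds$. Hence
\[
g=g|_{y=0}\,e_c+g_1,\qquad g_1(y)=\int_0^y\frac{e_c(y)}{e_c(y')}\,\omega(y')\,dy',
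\]
and \eqref{kernel} gives $|g_1|\le C\|h\|r$ and $e_c\le2r$. We have
$(r,Z)<\infty$ as $k\ge4$, and $(e_c,Z)\ge1/C$. So the orthogonality condition
yields $|g|_{y=0}|\le C\|h\|$, and the first estimate follows. The second one is
a consequence of
\[
(h,Z)=\int(\omega_y+k\omega\cos\phi)Z\,dy=k\int\omega\,(\cos\phi-\cos Q)Z\,dy.
\qedhere
\]
\end{proof}

Let $L$ be the closure of $\partial_r-\frac kr\cos Q$ on $C_c^\infty(0,\infty)$.
Its domain consists of all $f$ with $\|f\|+\|f_r\|+\|f/r\|<\infty$. One computes
\begin{align*}
H:=L^*L&=-\partial_r^2-r^{-1}\partial_r+k^2r^{-2}\cos2Q,\\
r^{1/2}LL^*r^{-1/2}&=-\partial_r^2+V,\qquad V=r^{-2}\big(k^2+\tfrac34+2k\cos Q\big).
\end{align*}
By Weyl's limit point criterion, both operators are essentially self-adjoint on
$C_c^\infty(0,\infty)$, the second one in $L^2(dr)$. We have $LZ=0$. Local decay
will be measured by the seminorm
\[
[f]=\sup\big\{|(f,q)|:\ q\in D(L),\ \|q\|+\|Lq\|+\|r^{5/2}q\|\le1\big\}\le\|f\|.
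\]

\begin{lemma}\label{lem:decay}
If $(f,Z)=0$ and $S\ge1$, then $\int_0^S[e^{-itH}f]\,dt\le CS^{4/5}\|f\|$.
\end{lemma}

\begin{proof}
1) Let $q\in D(L)$ be orthogonal to $Z$. Then $q=cZ+q_1$ with
$q_1=Z\int_1^rZ^{-1}Lq\,dr'$. For $y'$ between $0$ and $y$ we have
$Z(y)/Z(y')\le2e^{-k|y-y'|}$. Young's inequality in the variable $y$ thus gives
$\|r^{-5/2}q_1\|\le C\|r^{-3/2}Lq\|$. Since $c\|Z\|^2=-(q_1,Z)$ and
$\|r^{\pm5/2}Z\|<\infty$, we conclude
\begin{equation}\label{hardy}
[q]\le\|r^{-5/2}q\|\le C\|r^{-3/2}Lq\|.
\end{equation}

2) Put $\rho=S^{1/5}$ and split $f=f_1+f_2$ by the spectral projections of $H$
for $[0,\rho^2]$ and $(\rho^2,\infty)$. From $\|H^{1/2}q\|=\|Lq\|$ we get
$[e^{-itH}f_2]\le\rho^{-1}\|f\|$.

The function $\xi=r^{1/2}Le^{-itH}f_1$ is smooth in $t$ with values in the domain
of $K=-\partial_r^2+V$, and it solves $i\partial_t\xi=K\xi$. In $L^2(dr)$ the
norms of $\xi$ and $\xi_r$ are at most $\rho\|f\|$ and $\rho^2\|f\|$. Moreover,
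\[
\frac{d}{dt}\im\int\bar\xi\,\xi_r\,dr=2\re\int\overline{K\xi}\,\xi_r\,dr
 \ge\int r^{-3}|\xi|^2\,dr.
\]
For test functions the last inequality follows from $-V'\ge r^{-3}$ and an
integration by parts, and it extends to $D(K)$ by Fatou's lemma. Together with
\eqref{hardy} it yields $\int_\R[e^{-itH}f_1]^2\,dt\le C\rho^3\|f\|^2$. The
integral in the lemma is therefore at most
$C(S^{1/2}\rho^{3/2}+S\rho^{-1})\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
1) Since $u$ is equivariant and weakly continuous in $H^1_{\loc}$, it is
continuous for $x\ne0$. So it has a continuous angle $\phi$ on
$\R\times(0,\infty)$, which we choose with $\|\phi(0)-Q\|_\infty\le C\ep^2$. The
function $\psi=\phi_t+ih$ is weakly continuous in $L^2(r\,dr)$. From
\eqref{data} and Sobolev's embedding we get $\|\tau(u_0)\|_2\le C\ep^2$ and
$\|\phi_t(0)-\ep Z\|\le C\ep^2$. Inequalities \eqref{E} and \eqref{D} then give
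\begin{equation}\label{apriori}
\|\psi(t)\|\le C\ep,\qquad D(\phi(t))\le4k+C\ep^2(1+t),\qquad t\ge0.
\end{equation}
The formula for $h$ shows that $u$ is regular for $x\ne0$. By
Lemma~\ref{lem:equiv}, we may insert $v=\chi(t,r)\partial_\phi u$ in \eqref{EL}
if $\chi$ is a test function on $\{r>0\}$. This yields $\phi_{tt}=(H+W_1)h$,
where
\[
W_\lambda=k^2r^{-2}(\cos2\phi-\cos2Q_\lambda),\qquad Q_\lambda=Q(\cdot/\lambda).
\]
Differentiating the formula for $h$, we also find $h_t=-(H+W_1)\phi_t$.
Therefore
\begin{equation}\label{schr}
i\partial_t\psi=(H+W_1)\psi
\end{equation}
in the sense of distributions on $\{r>0\}$.

2) Put $Z^\lambda=\lambda^{-1}Z(\cdot/\lambda)=-\partial_\lambda Q_\lambda$ and
$\cG(t,\lambda)=(\phi(t)-Q_\lambda,Z^\lambda)$. This function is $C^1$ with
\[
\partial_t\cG=(\phi_t,Z^\lambda),\qquad
\partial_\lambda\cG=\|Z\|^2+(\phi-Q_\lambda,\partial_\lambda Z^\lambda).
\]
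By Step~1), $\cG(0,\cdot)$ has a zero $\lambda_0=1+O(\ep^2)$. The implicit
function theorem provides a branch $\lambda(t)$ of zeros with
$\lambda(0)=\lambda_0$ and $\lambda'(0)=-\ep+O(\ep^2)$. Let $[0,T)$ be the
maximal interval on which it continues as a positive $C^1$ function with
\begin{equation}\label{boot}
\frac\ep2<-\lambda'(t)<2\ep,\qquad
|\phi(t,\lambda(t)r)-Q(r)|<\delta\quad\text{for }r\in[\delta,1/\delta].
\end{equation}
Then $\lambda\le2$ and $T\le4/\ep$, so that $D(\phi(t))\le4k+\delta$ on $[0,T]$
by \eqref{apriori}. We apply Lemma~\ref{lem:static} to
$\phi(t,\lambda(t)\,\cdot)$. For $g=\phi-Q_\lambda$ it gives
\begin{equation}\label{gbound}
|g|+r|g_r|\le C\ep r,\qquad|(h,Z^\lambda)|\le C\ep^2\lambda.
\end{equation}
With $b=(\phi_t,Z^\lambda)$ we thus obtain
\begin{equation}\label{speed}
-\lambda'=\frac{b}{\partial_\lambda\cG},\qquad
\partial_\lambda\cG=\|Z\|^2+O(\ep\lambda),\qquad b(0)=\ep\|Z\|^2+O(\ep^2).
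\end{equation}

3) Let $t_*\in[0,T)$, $\lambda_*=\lambda(t_*)$, $s=\ep\lambda_*$ and
$S=s^{-1/3}$. We claim that
\begin{equation}\label{step}
\int_I|b'|\,dt\le C\ep\,s^{11/15}\qquad
\text{for }I=[t_*,t_*+\lambda_*^2S]\cap[0,T).
\end{equation}
To see this, we pass to $\phi(t_*+\lambda_*^2t,\lambda_*r)$. This multiplies
$\|\psi\|$, $\lambda'$ and $b$ by $\lambda_*$. Afterwards we have
$I\subset[0,S]$, $\lambda(0)=1$, $\|\psi\|\le Cs$ and $|\lambda'|\le2s$, and
\eqref{gbound} holds with $s$ in place of $\ep$. In particular
$|\lambda-1|\le2sS\le\frac12$ on $I$. We have to show that
$\int_I|b'|\,dt\le Cs^{26/15}$.

The identity $W_\lambda=-2k^2r^{-2}\sin(2Q_\lambda+g)\sin g$ and \eqref{gbound}
imply
\[
|W_\lambda|+r|\partial_rW_\lambda|\le C(sZ/r+s^2)\le Cs,\qquad
|W_1|\le C(s+|\lambda-1|)\le CsS.
\]
As $W_1$ is bounded and $C_c^\infty(0,\infty)$ is a core of $H$, equation
\eqref{schr} can be tested with all of $D(H)$, and Duhamel's formula holds. We
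write $\psi=\psi^\perp+aZ$ with $(\psi^\perp,Z)=0$. Then
$\|\psi^\perp(t)-e^{-itH}\psi^\perp(0)\|\le Cs^2S^2$ on $I$, and
Lemma~\ref{lem:decay} yields
\begin{equation}\label{rad}
\int_I[\psi^\perp]\,dt\le C(sS^{4/5}+s^2S^3)\le Cs^{11/15}.
\end{equation}
The rescaled equation $HZ=0$ says that $(H+W_1)Z^\lambda=W_\lambda Z^\lambda$.
Hence \eqref{schr} gives
\[
b'=(h,W_\lambda Z^\lambda)+\lambda'(\phi_t,\partial_\lambda Z^\lambda).
\]
The contribution of $\psi^\perp$ to the right-hand side is bounded by
$Cs[\psi^\perp]$. To treat $aZ$, we note that $|a|\le Cs$ and
\[
|\im a|\le C|(h,Z^\lambda)|+C\|h\|\|Z-Z^\lambda\|\le Cs^2S.
\]
Moreover, $\|Z^\lambda\|$ does not depend on $\lambda$, so that
$(Z,\partial_\lambda Z^\lambda)=(Z-Z^\lambda,\partial_\lambda Z^\lambda)=O(sS)$.
We arrive at $|b'|\le Cs[\psi^\perp]+Cs^3S$, and \eqref{rad} proves the claim.

4) Let $t_0=0$. As long as $t_j<T$, we set $s_j=\ep\lambda(t_j)$ and
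$t_{j+1}=t_j+\lambda(t_j)^2s_j^{-1/3}$. The intervals $[t_j,t_{j+1}]$ cover
$[0,T)$, since $\lambda$ is positive and continuous there. If $t_{j+1}<T$, then
\eqref{boot} implies $s_j-s_{j+1}\ge\frac12s_j^{5/3}$, and thus
\[
s_j^{11/15}\le2s_j^{-14/15}(s_j-s_{j+1})\le30\big(s_j^{1/15}-s_{j+1}^{1/15}\big).
\]
For the last interval, if there is one, we use $s_j\le2\ep$. Summing
\eqref{step}, we obtain $\int_0^T|b'|\,dt\le C\ep^{16/15}$. By \eqref{speed},
\[
-\lambda'(t)=\ep+O(\ep^{16/15})\qquad\text{on }[0,T).
\]
For small $\ep$, this estimate and \eqref{gbound} improve both conditions in
\eqref{boot}. If the limit of $\lambda$ at $T$ were positive, the implicit
function theorem would therefore continue the branch beyond $T$ with
\eqref{boot} still valid. So $\lambda(t)\to0$ as $t\to T$. Since $b$ has a limit
at $T$, so does $\lambda'$ by \eqref{speed}, which gives the asserted rate.

The gradient bound in the theorem follows from \eqref{gbound} and
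$r|\partial_rQ_\lambda|\le k$. Finally, $\Delta u=\tau(u)-|\nabla u|^2u$, and
hence
\[
\int_{\R^2}|\Delta u(t)|^2\,dx\ge\int_{B_{\lambda(t)}}|\nabla u(t)|^4\,dx
 \ge\frac c{\lambda(t)^2}.
\]
The right-hand side is not integrable on $(0,T)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} L.~Ambrosio and H.~M. Soner, \emph{A measure theoretic approach to
higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
(4) \textbf{25} (1997), 27--49.

\bibitem{CLMS} R.~Coifman, P.-L. Lions, Y.~Meyer, and S.~Semmes,
\emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. (9)
\textbf{72} (1993), 247--286.

\bibitem{Evans} L.~C. Evans, \emph{Partial regularity for stationary harmonic
maps into spheres}, Arch. Rational Mech. Anal. \textbf{116} (1991), 101--113.

\bibitem{Freire} A.~Freire, \emph{Global weak solutions of the wave map system to
compact homogeneous spaces}, Manuscripta Math. \textbf{91} (1996), 525--533.

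\bibitem{GKT} S.~Gustafson, K.~Kang, and T.-P. Tsai, \emph{Asymptotic stability
of harmonic maps under the Schr\"odinger flow}, Duke Math. J. \textbf{145}
(2008), 537--583.

\bibitem{Helein} F.~H\'elein, \emph{Regularity of weakly harmonic maps from a
surface into a manifold with symmetries}, Manuscripta Math. \textbf{70} (1991),
203--218.

\bibitem{HLSS} S.~Herr, T.~Lamm, T.~Schmid, and R.~Schnaubelt, \emph{Biharmonic
wave maps: local wellposedness in high regularity}, Nonlinearity \textbf{33}
(2020), 2270--2305.

\bibitem{HLS} S.~Herr, T.~Lamm, and R.~Schnaubelt, \emph{Biharmonic wave maps
into spheres}, Proc. Amer. Math. Soc. \textbf{148} (2020), 787--796.

\bibitem{HM} P.~Hornung and R.~Moser, \emph{A relaxation of the intrinsic
biharmonic energy}, Math. Z. \textbf{271} (2012), 663--692.

\bibitem{Itoh} T.~Itoh, \emph{The Besicovitch covering theorem for parabolic
balls in Euclidean space}, Hiroshima Math. J. \textbf{48} (2018), 279--289.

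\bibitem{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for
stationary harmonic maps}, Ann. of Math. (2) \textbf{149} (1999), 785--829.

\bibitem{Moore} J.~D. Moore, \emph{Equivariant embeddings of Riemannian
homogeneous spaces}, Indiana Univ. Math. J. \textbf{25} (1976), 271--279.

\bibitem{Moser1} R.~Moser, \emph{Energy concentration for almost harmonic maps
and the Willmore functional}, Math. Z. \textbf{251} (2005), 293--311.

\bibitem{Moser2} R.~Moser, \emph{Energy concentration for the Landau--Lifshitz
equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008),
987--1013.

\bibitem{Moser3} R.~Moser, \emph{A variational problem pertaining to biharmonic
maps}, Comm. Partial Differential Equations \textbf{33} (2008), 1654--1689.

\bibitem{RS} I.~Rodnianski and J.~Sterbenz, \emph{On the formation of
singularities in the critical $O(3)$ $\sigma$-model}, Ann. of Math. (2)
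\textbf{172} (2010), 187--242.

\bibitem{Schmid1} T.~Schmid, \emph{Energy bounds for a fourth-order equation in
low dimensions related to wave maps}, arXiv:2102.12866.

\bibitem{Schmid2} T.~Schmid, \emph{Global results for a Cauchy problem related to
biharmonic wave maps}, arXiv:2102.12881.

\bibitem{Shatah} J.~Shatah, \emph{Weak solutions and development of singularities
of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. \textbf{41} (1988),
459--469.

\bibitem{Struwe} M.~Struwe, \emph{Uniqueness for critical nonlinear wave
equations and wave maps via the energy inequality}, Comm. Pure Appl. Math.
\textbf{52} (1999), 1179--1188.
\end{thebibliography}

\end{document}
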